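\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{\boldmath #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Greedy Rectilinear Drawings:\\ Linear-Time Testing and NP-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{greedy} drawing of a graph, for any two distinct vertices $u$ and $v$, some neighbor of $u$ is closer to $v$ than $u$ is. Angelini et al.\ studied planar greedy drawings with horizontal and vertical edges. They characterized the biconnected \emph{rectilinear representations} (plane graphs with given angles) that have such a drawing. They could test their condition efficiently when two auxiliary DAGs are series-parallel, and left the general case as their main open problem.

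We solve this problem with a linear-time algorithm that applies to every rectilinear representation, biconnected or not. It rests on a new characterization: the representation must be convex, and the reachability orders of the two DAGs must be interval dismantlable lattices. We also answer the question of Angelini et al.\ on graphs whose angles are not given. It is NP-complete to decide whether a biconnected plane graph has a greedy rectilinear drawing, and also whether it has a representation all of whose drawings are greedy.
\end{abstract}

\section{Introduction}\label{se:introduction}

A drawing of a graph is \emph{greedy} if a message can always reach its destination by moving, at each step, to a neighbor that is closer to the destination. Such drawings arose in geographic routing~\cite{rao,pr}. Papadimitriou and Ratajczak~\cite{pr} conjectured that all $3$-connected planar graphs have one. This was proved by Leighton and Moitra~\cite{lm} and by Angelini, Frati, and Grilli~\cite{afg}, and Da Lozzo, D'Angelo, and Frati~\cite{ddf} showed that the drawing can be taken planar. Greedy-drawable trees were characterized by N\"ollenburg and Prutkin~\cite{np} and, in combinatorial terms, by Miyata and Nosaka~\cite{mn}.

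Angelini et al.~\cite{grd} brought greedy drawings into the orthogonal setting. Their input is a \emph{rectilinear representation} $H$, which fixes the planar embedding and the angles of a drawing with horizontal and vertical edges, but not the edge lengths. The representation is \emph{greedy realizable} if some drawing of it is greedy, and \emph{universal greedy} if all are. For biconnected graphs, they recognize universal greedy representations in linear time. Their main theorem states that a convex biconnected representation is greedy realizable if and only if two planar DAGs $D_x$ and $D_y$ derived from it have \emph{good $st$-orderings}. They find such orderings in linear time if both DAGs are series-parallel, and they show that greedy drawings may need exponential area.

\myparagraph{Motivation and Contribution.}
A DAG can have exponentially many $st$-orderings, so the characterization in~\cite{grd} does not by itself give an efficient test. Whether a polynomial-time test exists is the main open problem of that paper. Its authors also ask for the complexity of finding a greedy, or a universal greedy, representation of a given biconnected plane graph. We know of no later progress on these questions, and we settle them as follows.

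\begin{itemize}[label=--]
\item We characterize the greedy realizable representations of all connected plane graphs in terms of a recursive decomposition of $D_x$ and $D_y$ (Theorem~\ref{th:characterization}). The same decomposition decides in polynomial time whether an arbitrary $st$-digraph, planar or not, has a good $st$-ordering (Corollary~\ref{co:general}).

\item We test in $O(n)$ time whether an $n$-vertex rectilinear representation is greedy realizable, with no assumption on its DAGs and without requiring biconnectivity (Theorem~\ref{th:main}). In the positive case we obtain a description of a greedy drawing within the same time.

\item We prove that it is NP-complete to decide whether a biconnected plane graph has a greedy realizable representation, and whether it has a universal greedy one (Theorem~\ref{th:hardness}). Both problems remain NP-complete if the embedding is free. Rectilinear planarity is already NP-hard for a free embedding~\cite{gt}, but for plane graphs it is polynomial~\cite{tamassia}, so there the hardness comes from greediness.
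\end{itemize}
Section~\ref{se:background} fixes the terminology. Sections~\ref{se:basic} and~\ref{se:general} deal with given representations, and Section~\ref{se:hardness} with graphs without angles. Section~\ref{se:conclusions} lists open problems.

\myparagraph{Methodological tools and strategy.}
We first show that a drawing of a convex representation is greedy exactly when its two coordinates are greedy drawings of $D_x$ and $D_y$ \emph{on a line}. Cutting a greedy drawing on a line at its longest gap leaves two greedy drawings. Hence the DAG splits recursively into parts that have one source and one sink each. Lattices with this property were introduced by Adaricheva, Hyndman, Lempp, and Nation~\cite{ahln} under the name \emph{interval dismantlable}; see also~\cite{dw}. In a lattice the splits can be made in any order. In a planar lattice, we show that every split is a piece of one of a fixed family of paths in the dual graph, of linear total length. One scan of these paths then decides the problem. The DAGs $D_x$ and $D_y$, the role of convexity, and the separate treatment of the two axes are taken from~\cite{grd}.

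\section{Background}\label{se:background}

\myparagraph{Drawings and Representations.}
A disconnected graph has no greedy drawing, so all graphs to be drawn are connected. A \emph{drawing} is planar, and each of its edges is a horizontal or vertical line segment. It is \emph{greedy} if for any two distinct vertices $u,v$ some neighbor of $u$ is strictly closer to $v$ than $u$ is. A \emph{(rectilinear) representation} $H$ is a plane graph together with values in $\{90^\circ,180^\circ,270^\circ,360^\circ\}$ for its angles that are realized by at least one drawing. An assignment of values is a representation if and only if the angles at each vertex sum to $360^\circ$, and the total turn along each face is $360^\circ$ if it is internal and $-360^\circ$ if it is external~\cite{tamassia}. An angle of $180^\circ$ is \emph{flat}. Up to a rotation, which we fix, $H$ determines the direction of every edge.

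A \emph{vertical segment} of $H$ is a maximal path of vertical edges, possibly a single vertex. We write $c_x(u)$ for the vertical segment containing the vertex $u$. The DAG $D_x$ has the vertical segments as its nodes and the horizontal edges, directed from left to right, as its edges. \emph{Horizontal segments}, $c_y(u)$, and $D_y$ are defined by exchanging the axes.

\myparagraph{Directed Graphs and Orderings.}
In a DAG $D$ we write $a\preceq b$ if there is a directed path from $a$ to $b$, and $a\prec b$ if also $a\neq b$. The set $[a,b]=\{c: a\preceq c\preceq b\}$ is an \emph{interval}. An \emph{$st$-digraph} is a DAG with exactly one source $s$ and exactly one sink $t$; we allow a single node. An \emph{$st$-ordering} is a topological order $v_1,\dots,v_m$ of its nodes, and $D\langle i,j\rangle$ is the subgraph induced by $v_i,\dots,v_j$. As in~\cite{grd}, the ordering is \emph{good} if each $D\langle i,j\rangle$ is either connected or has two components, one of which entirely precedes the other.

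\myparagraph{Plane $st$-Digraphs.}
A \emph{plane $st$-digraph} is an $st$-digraph embedded with $s$ and $t$ on the external face. We use the following standard facts~\cite{dett,kr}. It can be drawn with $x$-monotone curves directed from left to right, so we can speak of what lies above or below a directed $s$-$t$-path. Each internal face $f$ is bounded by two internally disjoint directed paths from a node $s_f$ to a node $t_f$, its \emph{upper} and \emph{lower side}. The external face is bounded by two directed $s$-$t$-paths, the \emph{upper} and \emph{lower boundary}; we regard it as two faces, \emph{top} and \emph{bottom}. The dual graph, with its edges directed downwards, is acyclic. A directed dual path from top to bottom crosses exactly the edges of a cut $(A,B)$ with $s\in A$ and $t\in B$, and all these edges are directed from $A$ to $B$. Finally, $\preceq$ is a lattice order.

\section{Basic Properties of Greedy Rectilinear Drawings}\label{se:basic}

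In this section we reduce the problem to two problems on a line. For biconnected graphs, the facts in Section~\ref{sse:convex} are stated or implicit in~\cite{grd}. We prove them because we allow cutvertices.

\subsection{Convex representations}\label{sse:convex}

We call $H$ \emph{convex} if no angle of an internal face exceeds $180^\circ$ and both $D_x$ and $D_y$ are $st$-digraphs. The internal faces are then rectangles. For biconnected graphs this agrees with the definition in~\cite{grd}, which asks for rectangular internal faces and an orthoconvex boundary.

\begin{lemma}\label{le:convex}
Let $\Gamma$ be a drawing of a convex representation. The following statements hold, also with the axes exchanged.
\begin{enumerate}[label=(\alph*),nosep]
\item No open vertical line segment with both ends on $\Gamma$ lies in the external face.
\item If a horizontal line meets the vertical segments $a$ and $b$, and $a$ is left of $b$, then $a\prec b$.
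\item If a closed axis-parallel quadrant with apex at a vertex $u$ contains another vertex, then $u$ has an edge along one of the two rays that bound the quadrant.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\sigma$ be an open vertical line segment that avoids $\Gamma$ and has its ends $p,q$ on $\Gamma$. The line of the source $s$ of $D_x$ meets $\Gamma$ only in $s$, and likewise for the sink $t$. So $\sigma$ lies strictly between these two lines. Every point of $\Gamma$ is on a weakly $x$-monotone curve in $\Gamma$ from $s$ to $t$. Take such curves through $p$ and through $q$. One passes below $\sigma$ and the other above it. Together with parts of $s$ and $t$ they form a closed curve that winds around $\sigma$. Hence $\sigma$ lies in an internal face.

(b) Follow the line from $a$ to $b$. By~(a), between two consecutive vertical segments it runs along an edge or crosses a rectangular face. In the latter case, the upper side of the rectangle gives a directed path between the two segments.

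(c) If $u$ has neither edge, then the quadrant starts inside an angle of at least $270^\circ$, which belongs to the external face. By~(a), the two rays meet $\Gamma$ only in $u$. All edges at $u$ lead out of the quadrant and $\Gamma$ is connected, so the quadrant contains no other vertex.
\end{proof}

A \emph{layout} of a DAG is a real function $x$ on its nodes with $x(a)<x(b)$ for every edge $(a,b)$. The coordinates of a drawing of $H$ are layouts of $D_x$ and $D_y$. The next lemma is a converse.

\begin{lemma}\label{le:realize}
Let $H$ be convex, and let $x$ and $y$ be injective layouts of $D_x$ and $D_y$. Placing each vertex $u$ at $(x(c_x(u)),y(c_y(u)))$ gives a drawing of $H$.
\end{lemma}
\begin{proof}
Each edge gets its prescribed direction, and parallel segments lie on different lines. It remains to show that a horizontal segment $h$ and a vertical segment $a$ without a common vertex stay disjoint. Consider them in any drawing $\Gamma_0$ of $H$.

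Suppose that the line of $h$ meets $a$, say to the right of the right end $q$ of $h$. Then $c_x(q)\prec a$ by Lemma~\ref{le:convex}(b), so $h$ stays to the left of $a$. The case in which the line of $a$ meets $h$ is symmetric.

Otherwise, up to reflections, the right end $q$ of $h$ is strictly to the left of and strictly below the lower end $p$ of $a$. Walk from $q$ along edges that lead right or up. By Lemma~\ref{le:convex}(c), we can continue until we reach the horizontal or the vertical line through $p$. In the first case we arrive on a vertical segment $b$ to the left of $a$. Then $c_x(q)\preceq b\prec a$ by Lemma~\ref{le:convex}(b), and $h$ stays to the left of $a$. In the second case, symmetrically, $h$ stays below $a$.
\end{proof}

\subsection{Reduction to the line}

A layout $x$ is \emph{greedy} if for any two distinct nodes $a,b$ there is an in- or out-neighbor $a'$ of $a$ with $|x(a')-x(b)|<|x(a)-x(b)|$. A greedy layout is injective. Every node except the leftmost has an in-neighbor, and every node except the rightmost has an out-neighbor. So a DAG with a greedy layout is an $st$-digraph.

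\begin{theorem}\label{th:projection}
A drawing $\Gamma$ of a representation $H$ is greedy if and only if $H$ is convex and the coordinates of $\Gamma$ are greedy layouts of $D_x$ and $D_y$.
\end{theorem}
\begin{proof}
Let $\Gamma$ be greedy and let $a\ne b$ be vertical segments. Take a vertex $v$ of $b$, and let $u$ be a vertex of $a$ nearest to $v$. Some neighbor $u'$ of $u$ is closer to $v$. It is not on $a$, so the edge $(u,u')$ is horizontal and $|x(u')-x(v)|<|x(u)-x(v)|$. Thus the layout of $D_x$ is greedy, and so is that of $D_y$. Suppose that an internal face has an angle of at least $270^\circ$ at a vertex $u$. We may assume that $u$ has no edge leading right or up and that the angle contains both directions. The upward ray from $u$ hits $\Gamma$ in a vertex or a horizontal edge. So the closed upper right quadrant at $u$ contains another vertex, and no neighbor of $u$ is closer to it, a contradiction. Hence $H$ is convex.

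Conversely, assume the condition, and suppose that no neighbor of $u$ is closer than $u$ to some $v\neq u$. By symmetry, $x(v)\ge x(u)$ and $y(v)\geq y(u)$. By Lemma~\ref{le:convex}(c) and symmetry, $u$ has a right neighbor $u'$. Then
\begin{equation}\label{eq:mid}
2x(v)-x(u)\le x(u').
\end{equation}
If $x(v)=x(u)$, then $v$ is on $c_x(u)$ by injectivity, and the upper neighbor of $u$ is closer to $v$. Hence $x(u)<x(v)<x(u')$, and $y(v)>y(u)$ by planarity.

\smallskip\noindent\textbf{Case 1.} The vertex $u$ has an upper neighbor $u''$. Since $u''$ is not closer to $v$, the open rectangle with opposite corners $u'$ and $u''$ contains $v$. Take a vertex in this rectangle that minimizes $x+y$. By Lemma~\ref{le:convex}(c) it has an edge leading left or down. This edge leaves the rectangle, so it meets the interior of $(u,u'')$ or $(u,u')$, contradicting planarity.

\smallskip\noindent\textbf{Case 2.} The vertex $u$ is the upper end of $c_x(u)$. Since the layout of $D_x$ is greedy, there is a sequence $c_x(u)=a_0,a_1,\dots,a_k=c_x(v)$ of successively adjacent nodes whose distances to $x(v)$ decrease. By~\eqref{eq:mid}, the segments $a_1,\dots,a_k$ have coordinates strictly between $x(u)$ and $x(u')$. So each lies entirely above or entirely below the edge $(u,u')$. The segment $a_1$ lies below, because a horizontal edge joins it to $a_0$. For the same reason $a_2,\dots,a_k$ lie below. But $a_k$ contains $v$, which lies above.
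\end{proof}

\section{General Greedy Rectilinear Representations}\label{se:general}

\subsection{Characterization}

A \emph{split} of an $st$-digraph $D$ is a partition of its nodes into two nonempty \emph{parts} $A$ and $B$ such that no edge leads from $B$ to $A$ and both parts induce $st$-digraphs. We write $z$ for the sink of $A$ and $w$ for the source of $B$. Then $A=[s,z]$ and $B=[w,t]$; conversely, every partition into two such intervals is a split.

We call $D$ \emph{(interval) dismantlable} if it is a single node or has a split into two dismantlable parts. This depends only on the order $\preceq$, and for lattices it is the notion of~\cite{ahln}. A \emph{dismantling} is a sequence of splits that reduces $D$ to single nodes. All parts that arise in it are intervals of $D$. Listing $A$ before $B$ at every split gives an $st$-ordering, the \emph{ordering of the dismantling}.

In an injective layout, the distance between two consecutive nodes is a \emph{gap}.

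\begin{lemma}\label{le:consecutive}
An injective layout is greedy if and only if, for any two consecutive nodes, each has a neighbor whose distance to the other is less than the gap between them.
\end{lemma}
\begin{proof}
Necessity is clear. For sufficiency, consider nodes $a,c$ with, say, $x(a)<x(c)$, and let $b$ be the node following $a$. Then $a$ has a neighbor $a'$ with $x(a)<x(a')<2x(b)-x(a)\le 2x(c)-x(a)$, and $a'$ is closer to $c$ than $a$ is.
\end{proof}

\begin{theorem}\label{th:line}
For an $st$-ordering $\mathcal S=v_1,\dots,v_m$ of an $st$-digraph $D$, the following are equivalent:
\begin{enumerate}[label=(\roman*),nosep]
\item $\mathcal S$ is the left-to-right order of a greedy layout;
\item $\mathcal S$ is the ordering of a dismantling;
\item $\mathcal S$ is good.
\end{enumerate}
In (ii), a greedy layout is obtained by giving length $2^{m-1-i}$ to the gap at which the $i$-th split is made.
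\end{theorem}
\begin{proof}
We use induction on $m$; the case $m=1$ is trivial.

(i)$\Rightarrow$(ii). Cut the layout at a longest gap, of length $g$, into a left set $A$ and a right set $B$. Let $a,b$ be consecutive nodes of $A$, in either order. Then $a$ has a neighbor at distance less than $|x(a)-x(b)|\le g$ from $b$, and this neighbor must be in $A$. By Lemma~\ref{le:consecutive}, the layout restricted to $A$ is greedy, and the same holds for $B$. So $(A,B)$ is a split, and we apply induction.

(ii)$\Rightarrow$(i). Use the stated lengths. Any two consecutive nodes are the nodes $z,w$ of exactly one split $(A,B)$ of the dismantling. The gaps inside $A$ and $B$ belong to later splits, so their sum is less than the gap between $z$ and $w$. Since $z$ is not the sink of $A\cup B$, it has an out-neighbor in $B$, and this neighbor is closer to $w$ than $z$ is. Symmetrically, $w$ has an in-neighbor in $A$. Lemma~\ref{le:consecutive} applies.

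(ii)$\Rightarrow$(iii). Let $(A,B)$ be the first split. By induction we need only consider a subgraph $D\langle i,j\rangle$ that consists of a suffix of $A$ and a prefix of $B$. The suffix is connected, since each of its nodes reaches $z$ through later nodes of $A$. Symmetrically, the prefix is connected.

(iii)$\Rightarrow$(ii). Let $i<m$ be the largest index such that $D\langle 1,i\rangle$ has a single sink. Suppose that $D\langle i+1,m\rangle$ has a source $v_k$ with $k\geq i+2$. By the choice of $i$, the graph $D\langle 1,k-1\rangle$ has a sink $v_j$ with $j<k-1$. We have $j\ge i$, since every node before $v_i$ has an out-neighbor in $D\langle1,i\rangle$. Thus neither $v_j$ nor $v_k$ has a neighbor in the nonempty set $\{v_{j+1},\dots,v_{k-1}\}$, and $D\langle j,k\rangle$ shows that $\mathcal S$ is not good. Hence $D\langle 1,i\rangle$ and $D\langle i+1,m\rangle$ form a split. Their orderings are good, and we apply induction.
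\end{proof}

\begin{corollary}\label{co:general}
One can decide in $O(m^4)$ time whether a simple $st$-digraph with $m$ nodes has a good $st$-ordering.
\end{corollary}
\begin{proof}
Compute $\preceq$ and process the intervals by increasing size. An interval $[a,b]$ with $a\ne b$ is dismantlable if and only if it contains nodes $z,w$ such that $w\not\preceq z$, the sizes of $[a,z]$ and $[w,b]$ add up to that of $[a,b]$, and both are dismantlable.
\end{proof}

We can now characterize greedy realizability. The second part of the theorem is due to Angelini et al.~\cite{grd} for biconnected graphs; we need it in Section~\ref{se:hardness}.

\begin{theorem}\label{th:characterization}
A representation $H$ is greedy realizable if and only if it is convex and $D_x$ and $D_y$ are dismantlable. It is universal greedy if and only if it is convex and $D_x$ and $D_y$ have directed Hamiltonian paths.
\end{theorem}
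\begin{proof}
The first statement follows from Theorems~\ref{th:projection} and~\ref{th:line} and Lemma~\ref{le:realize}. If a DAG has a Hamiltonian path, then consecutive nodes are adjacent in every layout, so every layout is greedy. Otherwise, any $st$-ordering has two consecutive nodes that are not adjacent, and a layout in which their gap is the shortest is not greedy. The second statement now follows from Theorem~\ref{th:projection} and Lemma~\ref{le:realize}.
\end{proof}

\subsection{A linear-time testing algorithm}

Let $D$ be a plane $st$-digraph. Our first lemma shows that no choice of a split is wrong. It is a special case of the fact that sublattices inherit interval dismantlability~\cite{ahln}.

\begin{lemma}\label{le:hereditary}
If a lattice is dismantlable, then so is each of its intervals.
\end{lemma}
\begin{proof}
We use induction on the size of the lattice. Let $(A,B)$ be a split into dismantlable parts, and let $I=[a,b]$. If $I$ lies in one part, we are done by induction. Otherwise, $I\cap A=[a,b\wedge z]$ and $I\cap B=[a\vee w,b]$ form a split of $I$. They are intervals of $A$ and $B$, so they are dismantlable.
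\end{proof}

Assume now that $D$ is \emph{reduced}, that is, it has no parallel or transitive edges. Then both sides of every internal face have at least two edges. Consider a directed dual path
\[
(e_0,f_1,e_1,\dots,f_k,e_k),\qquad k\ge0,
\]
where each $f_i$ is an internal face with $e_{i-1}$ on its upper side and $e_i$ on its lower side. It is a \emph{descending ladder} if, for every $i$, the edge $e_{i-1}$ is the last edge of the upper side of $f_i$ and $e_i$ is the first edge of its lower side. It is an \emph{ascending ladder} if this holds with ``first'' and ``last'' exchanged. A ladder is \emph{complete} if $e_0$ is on the upper boundary and $e_k$ is on the lower boundary of $D$.

\begin{lemma}\label{le:ladder}
The splits of a reduced plane $st$-digraph are exactly the cuts defined by its complete ladders. If $e_i=(p_i,q_i)$, then $(z,w)=(p_0,q_k)$ for a descending ladder and $(z,w)=(p_k,q_0)$ for an ascending one.
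\end{lemma}
\begin{proof}
Let $(A,B)$ be the cut defined by a complete ladder, say a descending one. Every sink of $A$ is one of the $p_i$. For $i\ge1$ we have $p_i=s_{f_i}$. The first edge of the upper side of $f_i$ leaves $p_i$, and it is not in the cut, because the only cut edge of that side is its last edge. So $p_0$ is the only sink of $A$. Symmetrically, $q_k$ is the only source of $B$. The only source of $A$ is $s$ and the only sink of $B$ is $t$, so $(A,B)$ is a split.

Conversely, let $(A,B)$ be a split. A directed path from $A$ to $B$ has exactly one edge in the cut. Let $e_0$ be the cut edge of the upper boundary. If the face $f_i$ below $e_{i-1}$ is internal, then $s_{f_i}\in A$ and $t_{f_i}\in B$, so its lower side has exactly one cut edge $e_i$. This gives a dual path from top to bottom, with edges $e_0,\dots,e_k$. Since $A$ and $B$ induce connected graphs, the cut defined by this path is $(A,B)$. Hence $z=p_j$ and $w=q_{j'}$ for some $j,j'$.

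We claim that, for $i>j$, the edge $e_i$ is the first edge of the lower side of $f_i$. Let $R$ be a directed $s$-$t$-path that contains the upper side of $f_i$, and let $R'$ arise from $R$ by using the lower side instead. The dual path crosses $R$ only at $e_{i-1}$, so $z$ lies on or above $R$. Suppose that $p_i\neq s_{f_i}$. Only the face $f_i$ lies between $R$ and $R'$, so a directed path from $p_i$ to $z$ contains a common node of $R$ and $R'$. This node is reachable from $p_i$, so it is $t_{f_i}$ or a later node of $R$, and it lies in $B$. But no node of $B$ reaches $z$. This proves the claim.

By reflecting the drawing and by reversing all edges, we get three more statements. Altogether:
\begin{itemize}[label=--,nosep]
\item on the lower side of $f_i$, the edge $e_i$ is first if $i>j$, and last if $i>j'$;
\item on the upper side of $f_i$, the edge $e_{i-1}$ is first if $i\le j$, and last if $i\le j'$.
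\end{itemize}
No edge is both first and last on a side. Hence $\{j,j'\}=\{0,k\}$. The dual path is a descending ladder if $j=0$, and an ascending ladder if $j'=0$.
\end{proof}

\begin{lemma}\label{le:algorithm}
One can decide in linear time whether a plane $st$-digraph $D$ is dismantlable and, if so, list the pairs $(z,w)$ of the splits of a dismantling in the order in which they are made.
\end{lemma}
\begin{proof}
We first make $D$ reduced, which does not change $\preceq$. Remove all but one copy of each parallel edge. An edge $(a,b)$ is now transitive if and only if it is a whole side of an internal face. Indeed, if it encloses a region together with a longer $a$-$b$-path, then the face next to it in this region has source $a$ and sink $b$. So all transitive edges can be found and deleted in linear time.

We perform splits by deleting their edges; the components of the remaining graph are the current parts. A face of $D$ is \emph{open} if it is top or bottom or has been crossed by a split. A split merges the faces that it crosses with the external face and leaves the other faces intact. Hence the internal faces of the current parts are the faces of $D$ that are not open. A remaining edge is on the upper (lower) boundary of its part exactly when the face above (below) it is open.

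An edge or a face has at most one possible predecessor and one possible successor in a descending ladder. So the maximal descending ladders of $D$ partition its edges, and the same holds for the maximal ascending ladders. We compute both families in linear time. We extend each maximal ladder $(e_0,f_1,\dots,f_k,e_k)$ by the face $f_0$ above $e_0$ and the face $f_{k+1}$ below $e_k$, and we store with every face its occurrences in these sequences. A \emph{stretch} is a piece $(e_a,f_{a+1},\dots,f_{b-1},e_{b-1})$ of a maximal ladder such that $f_a$ and $f_b$ are open, the faces between them are not, and $e_a$ has not been deleted. By Lemma~\ref{le:ladder}, the splits of the current parts are exactly the cuts defined by stretches.

For each maximal ladder we maintain a range $[\ell,r]$ of indices, initially empty, such that $f_\ell,\dots,f_r$ are open and $e_\ell,\dots,e_{r-1}$ are deleted. Each face enters a queue when it becomes open, starting with top and bottom. When a face leaves the queue, we handle each of its occurrences $f_i$ as follows.
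\begin{itemize}[label=--,nosep]
\item If the range of the ladder is empty, set it to $[i,i]$.
\item If $i>r$, scan the ladder from $f_r$ to $f_i$, perform the split of every stretch found, and set $r=i$. The case $i<\ell$ is symmetric.
\end{itemize}
Ranges only grow, so the total time is linear in the total length of the ladders, which is linear in the size of $D$. Lemma~\ref{le:ladder} gives the pair $(z,w)$ of each split in constant time.

When the queue is empty, all open faces of each ladder lie in its range, so no stretch is left. If all edges have been deleted, we have found a dismantling. Otherwise, some part with at least two nodes has no split. This part is an interval of $D$, so $D$ is not dismantlable by Lemma~\ref{le:hereditary}.
\end{proof}

\begin{theorem}\label{th:main}
Let $H$ be a rectilinear representation of a connected plane graph with $n$ vertices. One can decide in $O(n)$ time whether $H$ is greedy realizable. If it is, one can compute in $O(n)$ time a greedy drawing with integer coordinates in $[0,2^{n-1})$, given by the orders of its vertical and of its horizontal segments and by the binary logarithms of the gaps.
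\end{theorem}
\begin{proof}
We build $D_x$ and $D_y$, with the embeddings inherited from $H$, and test convexity in $O(n)$ time. If $H$ is convex, both DAGs are plane $st$-digraphs, since their sources and sinks are extreme segments of any drawing. We apply Lemma~\ref{le:algorithm} to both, and Theorem~\ref{th:characterization} gives the answer. The pairs $(z,w)$ of a dismantling are exactly the consecutive pairs of its ordering. So they give the orders of the segments, and Theorem~\ref{th:line} gives the gaps. For a DAG with $m\le n$ nodes, the gaps sum to $2^{m-1}-1$. By Lemma~\ref{le:realize} and Theorem~\ref{th:projection}, the two layouts define a greedy drawing of $H$.
\end{proof}

The coordinates themselves can be written down with $O(n)$ additions of $n$-bit integers. The area is $2^{O(n)}$, which is optimal up to the constant in the exponent by the $2^{\Omega(n)}$ lower bound of~\cite{grd}.

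\section{Graphs without Prescribed Angles}\label{se:hardness}

We now let the angles be part of the solution and prove the following.

\begin{theorem}\label{th:hardness}
It is NP-complete to decide whether a biconnected plane graph admits a greedy realizable rectilinear representation, and whether it admits a universal greedy one. The same holds for biconnected planar graphs whose embedding may be chosen freely.
\end{theorem}

We reduce from \textsc{Monotone 3-Sat}, in which each clause has at most three literals, all positive or all negative. This problem is NP-complete~\cite{gold,gj}. Let $\varphi$ be an instance with variables $\xi_1,\xi_2,\dots$. After eliminating unit clauses and repeating literals where needed, we may assume that the variables of each clause are $\xi_i,\xi_j,\xi_k$ with $i<j$. We may also assume that there are clauses of both signs. Section~\ref{sse:construction} constructs a plane graph $G$ for the universal problem and a subdivision $G'$ of $G$ for the other one. Section~\ref{sse:correctness} proves the reduction correct.

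\subsection{Construction}\label{sse:construction}

We modify a grid by two kinds of gadgets; see Fig.~\ref{fi:gadgets}.

A \emph{switch} replaces a grid vertex by an edge $(\alpha,\beta)$, where $\alpha$ takes the north edge and $\beta$ the south edge. In a switch of \emph{type $+$}, the vertex $\alpha$ takes the west edge and $\beta$ the east edge; in \emph{type $-$} it is the other way round. A switch has two \emph{states}, according to the direction of $(\alpha,\beta)$. They differ by the edge flip known from rectangular layouts~\cite{emsv}.
\begin{itemize}[label=--,nosep]
\item A \emph{horizontal} switch breaks its column into two segments. The upper one is the left one for type $+$, and the right one for type $-$.
\item A \emph{vertical} switch breaks its row into two segments. The western one is the higher one for type $+$, and the lower one for type $-$.
\end{itemize}

A \emph{fork} replaces a grid vertex by a path $(u_1,u_2,u_3)$. Below the fork, its column is replaced by two adjacent columns, the \emph{left} and \emph{right twin}, which run down to the border of the grid. The vertex $u_1$ takes the west edge and the left twin, $u_2$ takes the north edge, and $u_3$ takes the east edge and the right twin. A fork has three states. In state~1, the edge $(u_2,u_3)$ is vertical; in state~2, the edge $(u_1,u_2)$ is vertical; in state~3, neither is.

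\begin{figure}[tb]
\centering
\begin{tikzpicture}[thick,every node/.style={font=\small}]
\begin{scope}
\draw (-.6,0)--(1.2,0) (0,0)--(0,.8) (.6,0)--(.6,-.8);
\fill (0,0) circle (2pt) node[below]{$\alpha$};
\fill (.6,0) circle (2pt) node[above]{$\beta$};
\node at (.3,-1.2) {horizontal};
\end{scope}
\begin{scope}[xshift=3cm]
\draw (0,.8)--(0,-.8) (-.7,.3)--(0,.3) (0,-.3)--(.7,-.3);
\fill (0,.3) circle (2pt) node[right]{$\alpha$};
\fill (0,-.3) circle (2pt) node[left]{$\beta$};
\node at (0,-1.2) {vertical};
\end{scope}
\begin{scope}[xshift=6cm]
\draw (-.6,.3)--(.8,.3) (0,.3)--(0,-.8) (.8,.8)--(.8,-.8) (.8,-.3)--(1.4,-.3);
\fill (0,.3) circle (2pt) node[above]{$u_1$};
\fill (.8,.3) circle (2pt) node[right]{$u_2$};
\fill (.8,-.3) circle (2pt) node[left]{$u_3$};
\node at (.4,-1.2) {state 1};
\end{scope}
\begin{scope}[xshift=9cm]
\draw (0,.8)--(0,-.8) (-.6,-.3)--(0,-.3) (0,.3)--(1.4,.3) (.8,.3)--(.8,-.8);
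\fill (0,-.3) circle (2pt) node[right]{$u_1$};
\fill (0,.3) circle (2pt) node[left]{$u_2$};
\fill (.8,.3) circle (2pt) node[above]{$u_3$};
\node at (.4,-1.2) {state 2};
\end{scope}
\begin{scope}[xshift=12cm]
\draw (-.5,0)--(1.5,0) (0,0)--(0,-.8) (.5,0)--(.5,.8) (1,0)--(1,-.8);
\fill (0,0) circle (2pt) node[above]{$u_1$};
\fill (.5,0) circle (2pt) node[below]{$u_2$};
\fill (1,0) circle (2pt) node[above]{$u_3$};
\node at (.5,-1.2) {state 3};
\end{scope}
\end{tikzpicture}

\medskip
\begin{tikzpicture}[every node/.style={font=\small},
 sw/.style={circle,draw,fill=white,inner sep=0.5pt}]
\foreach \y in {0,1.2,1.8} \draw[gray!60] (0,\y)--(8.2,\y);
\draw[gray!60] (2.8,-.4)--(2.8,3.4) node[above,black]{$Y$};
\draw (0,3) node[left]{$P_C$}--(8.2,3);
\draw (0,2.4) node[left]{$Q_C$}--(8.2,2.4);
\draw (0,.6) node[left]{$R_C$}--(8.2,.6);
\draw (1,2.4)--(1,3.4) node[above]{$K_C$};
\draw (.6,2.4)--(.6,-.4) (1.4,2.4)--(1.4,-.4);
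\draw (4.3,-.4)--(4.3,3.4) node[above]{$X_i$};
\draw (5.8,-.4)--(5.8,3.4) node[above]{$X_j$};
\draw (7.3,-.4)--(7.3,3.4) node[above]{$X_k$};
\foreach \x in {.6,1,1.4} \fill (\x,2.4) circle (2pt);
\draw[line width=2pt] (2.8,2.95)--node[right]{$e_1$}(2.8,2.45);
\draw[line width=2pt] (2.8,2.35)--node[right]{$e_2$}(2.8,1.85);
\draw[line width=2pt] (.65,1.2)--node[above]{$e_3$}(1.35,1.2);
\draw[line width=2pt] (2.8,.55)--node[right]{$e_4$}(2.8,.05);
\node[sw] at (4.3,3) {$+$};
\node[sw] at (5.8,2.4) {$+$};
\node[sw] at (7.3,.6) {$+$};
\node[sw] at (1.4,.6) {$-$};
\end{tikzpicture}
\caption{Top: the two states of a switch of type $+$ and the three states of a fork. Bottom: the gadgets of a positive clause $C$, with its test edges in bold. Most plain lines are omitted.}
\label{fi:gadgets}
\end{figure}

The grid has \emph{active} and \emph{plain} lines. From left to right, the active columns are a column $K_C$ for each clause $C$, followed by columns $X_1,X_2,\dots$ for the variables. From top to bottom, the active rows are $P_C,Q_C,R_C$ for each positive clause, followed by $R_C,Q_C,P_C$ for each negative clause. In both directions we put three plain lines before the first active line, after the last one, and between any two consecutive ones, except that $P_C$ and $Q_C$ stay adjacent. Let $Y$ be a plain column between the clause columns and the variable columns. Let $M$ be a plain row between the rows of the positive and of the negative clauses.

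For a positive clause $C=\xi_i\vee\xi_j\vee\xi_k$ we place
\begin{itemize}[label=--,nosep]
\item a fork at $K_C\cap Q_C$;
\item a switch of type $-$, the \emph{relay}, where the right twin crosses $R_C$;
\item three \emph{literal switches} of type $+$, at $X_i\cap P_C$, at $X_j\cap Q_C$, and at $X_k\cap R_C$.
\end{itemize}
For a negative clause we use the mirror image in a horizontal line. Its twins run upwards and its literal switches have type $-$. All statements about positive clauses below carry over by this symmetry. This completes $G$.

Next we select the \emph{test edges}. A positive clause $C$ has four. The edges $e_1$, $e_2$, and $e_4$ are the edges of $Y$ directly below $P_C$, $Q_C$, and $R_C$, respectively. The edge $e_3$ joins the two twins on a plain row between $Q_C$ and $R_C$. For each variable $\xi_i$, the test edge $e(\xi_i)$ is the edge of $M$ directly to the left of $X_i$. The graph $G'$ arises from $G$ by subdividing each test edge with a \emph{test vertex}. Both graphs are biconnected and have polynomial size.

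\begin{lemma}\label{le:states}
Up to rotation, the convex representations of $G$ are exactly those obtained by choosing a state for each gadget and giving all other edges their grid directions. The convex representations of $G'$ arise from these by inserting the test vertices with two flat angles each.
\end{lemma}
\begin{proof}
Each switch creates two pentagonal faces and each fork creates three. These pentagons are distinct and do not touch the external face, and all other internal faces of $G$ are quadrilaterals. In a convex representation, a quadrilateral has no flat angle and a pentagon has exactly one. An internal vertex of degree~$4$ has no flat angle and one of degree~$3$ has exactly one. The internal vertices of degree~$3$ are the gadget vertices. So the flat angles of the internal faces match the vertices of each gadget to its pentagons, and these matchings determine all angles.

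Both vertices of a switch lie on both of its pentagons, which gives two matchings. In a fork, all three vertices lie on the pentagon between the twins, and the other two pentagons contain $\{u_1,u_2\}$ and $\{u_2,u_3\}$. This gives three matchings. These matchings are the states described above. Conversely, every choice of states satisfies the angle conditions of Section~\ref{se:background} and gives a rectangle subdivided into rectangles, which is convex.

A test vertex has degree~$2$ and lies on two internal faces. Hence both its angles are flat in any convex representation of $G'$.
\end{proof}

\subsection{Correctness of the reduction}\label{sse:correctness}

For a convex representation $H$ of $G$, let $H'$ be the corresponding representation of $G'$. A test edge $e$ is an edge $(p,q)$ of $D_x$ or $D_y$. A \emph{detour} of $e$ is a directed path $(p,r,q)$ in the same DAG. We say that $e$ is \emph{blocked} if it has a detour on each of its two sides.

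\begin{lemma}\label{le:blocked}
If a test edge is blocked, then $H$ is not universal greedy and $H'$ is not greedy realizable.
\end{lemma}
\begin{proof}
Say $e=(p,q)$ is horizontal, with a detour through $r$ above it and one through $r'$ below it. In a drawing of $H$, each vertical segment whose coordinate is strictly between those of $p$ and $q$ lies above or below $e$. No edge joins a segment above to a segment below. Thus there is no directed path between $r$ and $r'$, so $D_x$ has no Hamiltonian path, and Theorem~\ref{th:characterization} applies.

In a drawing of $H'$, for the same reason, the nodes strictly between $p$ and $q$ induce at least three components: those of $r$, of $r'$, and of the test vertex. By Theorems~\ref{th:projection} and~\ref{th:line}, the drawing is not greedy.
\end{proof}

\begin{lemma}\label{le:sound}
If no test edge is blocked in some convex representation of $G$, then $\varphi$ is satisfiable.
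\end{lemma}
\begin{proof}
Let $C=\xi_i\vee\xi_j\vee\xi_k$ be a positive clause. Each entry of the following table produces a detour of the test edge in its row.
\begin{center}
\begin{tabular}{c|l|l}
edge & detour to the west or north & detour to the east or south\\\hline
$e_1$ & fork in state 1 & switch at $X_i\cap P_C$ vertical\\
$e_2$ & fork in state 2 & switch at $X_j\cap Q_C$ vertical\\
$e_3$ & fork in state 3 & relay horizontal\\
$e_4$ & relay vertical & switch at $X_k\cap R_C$ vertical
\end{tabular}
\end{center}
For $e_1$, the detours pass through the piece of $Q_C$ west of the fork and the piece of $P_C$ east of $X_i$; here we use $i<j$. For $e_2$, they pass through the pieces of $Q_C$ west of the fork and east of $X_j$. For $e_3$, they pass through the part of $K_C$ above the fork and the piece of the right twin below the relay. For $e_4$, they pass through the pieces of $R_C$ west of the relay and east of $X_k$.

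None of the four edges is blocked. So, whatever the state of the fork, at least one literal switch of $C$ is horizontal. The same holds for negative clauses.

Now consider a column $X_i$. Its switches have type $+$ above $M$ and type $-$ below $M$. If there is a horizontal switch above $M$, then the piece of $X_i$ just above the lowest such switch gives a detour north of $e(\xi_i)$. Symmetrically, a horizontal switch below $M$ gives a detour south of $e(\xi_i)$. Hence the horizontal switches of $X_i$ are all on one side of $M$. Set $\xi_i$ to true if $X_i$ has a horizontal switch above $M$, and to false otherwise. Every horizontal literal switch then belongs to a true literal, so $\varphi$ is satisfied.
\end{proof}

\begin{lemma}\label{le:complete}
If $\varphi$ is satisfiable, then $G$ has a universal greedy representation $H$ such that $H'$ is greedy realizable.
\end{lemma}
\begin{proof}
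Fix a satisfying assignment. Make a literal switch horizontal exactly when its literal is true. In each clause choose a true literal, and put the fork in state 1, 2, or 3 according to whether it is the first, second, or third literal. Make the relay vertical in state~3 and horizontal otherwise.

Every plain line is a single segment. To show that $D_x$ and $D_y$ have Hamiltonian paths, it suffices to join any two consecutive plain lines by a directed path through all segments between them. This is trivial if no active line lies between them. There are four other cases, which we describe for positive clauses.

\smallskip\noindent\textbf{Case 1.} A column $X_i$. Its horizontal switches all have the same type, so its pieces form a directed path. Each piece crosses a plain row, so it is adjacent to both neighboring plain columns.

\smallskip\noindent\textbf{Case 2.} A column $K_C$ with its twins. There are three segments. In states 1 and~2, they form the path: left twin, lower piece of the right twin, upper piece of the right twin. (The part of $K_C$ above the fork extends the first or the last of these.) In state~3, they form the path: left twin, part of $K_C$ above the fork, right twin. The ends of the path are adjacent to the neighboring plain columns.

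\smallskip\noindent\textbf{Case 3.} A row $R_C$. The relay is vertical only if the third literal is true, and then the switch at $X_k\cap R_C$ is horizontal. So $R_C$ has one piece or two adjacent pieces, and each is adjacent to both neighboring plain rows.

\smallskip\noindent\textbf{Case 4.} The rows $P_C$ and $Q_C$. The row $P_C$ has one piece or two adjacent pieces. Let $Q^*$ be the piece of $Q_C$ that crosses $Y$; it extends at least from the fork to $X_j$. In state~1, the row $P_C$ is unbroken, and the pieces of $Q_C$ descend from west to east. In state~2, the switch at $X_j\cap Q_C$ is horizontal, so $Q_C$ consists of $Q^*$ and a lower piece west of it. In state~3, it consists of $Q^*$ and possibly a lower piece east of it. In the last two states, a plain column between $X_i$ and $X_j$ joins $Q^*$ to the lowest piece of $P_C$. So in all states the pieces of $P_C$, followed by those of $Q_C$, form a path from top to bottom, whose ends are adjacent to the neighboring plain rows.

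\smallskip
By Theorem~\ref{th:characterization}, $H$ is universal greedy. We turn to $H'$. Its two DAGs arise from those of $H$ by subdividing the test edges. Each test edge $(p,q)$ spans the subpath from $p$ to $q$ of the Hamiltonian path of its DAG, and these subpaths are edge-disjoint. Indeed, between two consecutive plain lines there is only one test edge of the DAG, except for $e_1$ and $e_2$, which span subpaths on opposite sides of $Q^*$.

Let $m$ be the number of nodes of the subdivided DAG. Lay out the old nodes along the Hamiltonian path, and insert the test vertex $d$ of $(p,q)$ between $p$ and its successor $p^+$. Give each gap between such a $d$ and $p^+$ length $m$, and all other gaps length~$1$. Consecutive nodes are adjacent, except for the pairs $d,p^+$ with $p^+\ne q$. For such a pair, the neighbor $p$ of $p^+$ is at distance $1$ from $d$. The neighbor $q$ of $d$ is at distance less than $m$ from $p^+$, since no long gap lies between $p^+$ and $q$. By Lemma~\ref{le:consecutive} the layout is greedy. By Lemma~\ref{le:realize} and Theorem~\ref{th:projection}, $H'$ is greedy realizable.
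\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hardness}]
The problems are in NP: we guess the embedding (if it is free) and the angles, check the angle conditions, and apply Theorem~\ref{th:main} or the second part of Theorem~\ref{th:characterization}. Only convex representations can be greedy realizable. So, by Lemmas~\ref{le:states}--\ref{le:complete}, the following are equivalent: $\varphi$ is satisfiable; $G$ has a universal greedy representation; $G'$ has a greedy realizable representation.

It remains to free the embedding. In $G$ and in $G'$, any two faces that meet do so in a single vertex or a single path. Hence both graphs are subdivisions of $3$-connected planar graphs, and their embeddings are unique up to reflection and the choice of the external face. Each corner of the grid has degree~$2$ and lies on a quadrilateral face. If both of its faces were internal in a convex representation, this quadrilateral would be an internal face with a flat angle, which is impossible. So the external face contains all four corners, and it is the given one.
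\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

Greedy realizability can be tested in linear time when the angles are given, and it is NP-complete when they are not. This answers the first, second, and fourth open problem of~\cite{grd}. The third, on drawings with bends, is not treated here. Two further questions remain.
\begin{enumerate}
\item Our drawings need not have minimum area. For biconnected graphs and fixed good $st$-orderings, the area can be minimized in polynomial time~\cite{grd}. What is the complexity of minimizing it over all dismantlings?
\item Our reduction uses vertices of degree~$4$. Does Theorem~\ref{th:hardness} hold for graphs of maximum degree~$3$?
\end{enumerate}

\end{document}
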